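# Capacity of Receiver-Powered Communication with a Finite Battery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wireless sensor is often charged by the node that receives its data. Shaviv, Özgür and Permuter expressed the capacity of this system as an $n$-letter directed information rate and left its evaluation for noisy channels open. We show that for every discrete memoryless channel, a finite battery makes this capacity exactly equal to the single-letter capacity under an average energy constraint. The charger needs only two levels: zero, and a level that covers the most expensive symbol in use. The charges themselves are the only feedback. If the charger is continuously tunable, a battery that holds two of the most expensive symbols suffices, whatever the noise. The factor two is optimal, and no universal factor exists for a charger with finitely many levels. For binary-input channels we also find the exact peak charge required. It shows that a charger that sees the noisy output can strictly outperform one that knows the message.

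## I. Introduction

Radio-frequency power transfer lets a sensor run on a small battery that is refilled over the air. In the simplest deployment, the energy comes from the access point that collects the sensor's data. The access point would like to replace exactly what was spent, since too little energy silences the sensor and too much overflows its battery. However, it sees the transmission only through a noisy channel.

Shaviv, Özgür and Permuter [1] introduced an information-theoretic model for such systems. Their Theorem 1 gives $n$-letter expressions for the capacities $C_\emptyset$, $C_Y$, $C_X$ and $C_M$, where the charger observes nothing, the past outputs, the past inputs, or the message. All four are at most $C_{\rm ub}$, the capacity under an average energy constraint. Their Theorem 2 shows that $C_X=C_M=C_{\rm ub}$ for a *precision charger*, one that can deliver the cost of each input symbol exactly. They single out $C_Y$ for noisy channels as an open problem.

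One might expect $C_Y<C_{\rm ub}$ for every finite battery. With i.i.d. inputs, the receiver's error in estimating the spent energy behaves like a random walk and eventually exceeds the battery size. But optimality only requires each input to have the right distribution given the past *outputs*. The transmitter remains free to correlate the input with its battery level. If it sends expensive symbols when it has more energy than the receiver expects, the receiver's uncertainty stays bounded. To do this it must know what the receiver expects, and the charges can tell it.

Our main result is that $C_Y=C_X=C_M=C_{\rm ub}$ for every discrete memoryless channel, once the battery exceeds a finite size and the largest charge covers the most expensive symbol in use (Section III). This extends Theorem 2 of [1] to the receiver and removes its precision hypothesis, at the price of a larger battery. We first treat a continuously tunable charger, for which it is enough to double the battery (Section IV). We then prove the general result using two charge levels (Section V). Finally, for binary-input channels we obtain exact thresholds for the battery and for the peak charge, and we show that the price cannot be avoided (Section VI).

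*Related Work.* With exogenous energy arrivals, an unlimited battery achieves the average-power capacity of the Gaussian channel [2]. For finite batteries, $n$-letter formulas and bounds are given in [3], [4]. The closest work to ours besides [1] is [5], [6], which shows that output feedback can increase the capacity of a battery-limited erasure channel. There the arrivals are not controlled and the feedback has a separate link.

Our transmitter uses the posterior matching principle of Horstein [7] and Shayevitz and Feder [8], applied to the battery level instead of the message. Posterior matching was used for a runlength constraint in [9]. Keeping a sum narrow by ordering its terms oppositely is a classical device in scheduling [10], [11]. The coding argument uses Shannon strategies [12] and recharge intervals as in [1]. The converses start from the fact that good codes have nearly i.i.d. outputs [13].

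## II. System Model

We use the model of [1]. The channel $W(y|x)$ is memoryless, with finite alphabets $\mathcal X$ and $\mathcal Y$. Sending $x$ takes energy $\phi(x)\ge0$, and some symbol has cost zero. In slot $t$ the charger delivers $E_t\in\mathcal E$ to a battery of size $\bar B$. The transmitter sees $E_t$ and then chooses $X_t$, subject to

$$\phi(X_t)\le L_t:=\min\{B_t+E_t,\bar B\},\qquad B_{t+1}=L_t-\phi(X_t),\qquad B_1=\bar B. \tag{1}$$

The *overflow* in slot $t$ is $\Omega_t=B_t+E_t-L_t$. The *drain* over a set of slots is the sum of $\phi(X_t)-E_t$ over that set, and $\Delta_t$ is the drain over slots $1,\dots,t$.

We assume that $\mathcal E$ is closed and contains $0$, and we write $\hat e=\max\mathcal E>0$. As in [1], $\bar B$ is always at least $\hat e$ and $\max\phi$. A precision charger is one with $\phi(\mathcal X)\subseteq\mathcal E$.

In a code of length $n$, the input $X_t$ is a function of the uniform message $M$ and of $E^t$. The charges must satisfy $\sum_{t=1}^nE_t\le n\Gamma$ for every realization, where $\Gamma>0$. The charge $E_t$ is fixed in advance for $C_\emptyset$. It is a function of $Y^{t-1}$ for $C_Y$, of $X^{t-1}$ for $C_X$, and of $M$ for $C_M$. The transmitter never sees the outputs directly.

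Write $I(P)$ for the mutual information under input distribution $P$. By [1, Sec. III],

$$C_\emptyset\le C_X\le C_M\le C_{\rm ub},\qquad C_\emptyset\le C_Y\le C_{\rm ub},\qquad C_{\rm ub}(\Gamma)=\max_{P:\ \mathbb E\phi(X)\le\Gamma}I(P). \tag{2}$$

## III. Capacity

Fix a maximizer $P$ in (2). Let $Q$ be its output distribution, and let $\phi^\star=\max\{\phi(x):P(x)>0\}$. We call the channel *regular* at $\Gamma$ if its rows $W(\cdot|x)$ are linearly independent and $C_{\rm ub}(\Gamma)$ is less than the unconstrained capacity. Regularity is needed only for converses.

**Theorem 1.**

*(a) For every channel and every charger with $\hat e\ge\phi^\star$, there is a finite $B_0$ such that*

$$C_Y(\Gamma)=C_X(\Gamma)=C_M(\Gamma)=C_{\rm ub}(\Gamma)\qquad\text{for all }\bar B\ge B_0 .$$

*Only the charges $0$ and $\hat e$ are used. For $C_X$ and $C_M$ it suffices that $\bar B\ge\phi^\star+\hat e$.*

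*(b) Suppose the channel is regular at $\Gamma$. If $\hat e<\phi^\star$, then $C_X\le C_M<C_{\rm ub}$ for every $\bar B$. If $P$ uses two different costs, then $C_\emptyset<C_{\rm ub}$ for every $\bar B$ and $\mathcal E$.*

Every precision charger satisfies the hypothesis of (a). For a regular channel, the theorem says that whenever a charger that knows the message can reach $C_{\rm ub}$ with a finite battery, the receiver can too. The hypothesis cannot be dropped for $C_Y$, since $C_Y=C_X$ on a noiseless channel.

Part (a) is proved in Section V and part (b) in Appendix B. All our schemes for $C_Y$ have the following form.

**Definition 1.** A *policy* of length $n$ consists of charging functions $e_t(y^{t-1})$ and input functions $x_t(U,e^t)$, where $U$ is the transmitter's private randomness. It is *matched* to $P$ if $\Pr(X_t=x\mid Y^{t-1})=P(x)$ for all $t$ and $x$.

**Lemma 1.** *Let $P$ be any input distribution with $\mathbb E\phi(X)\le\Gamma$. Suppose that for every $n$ some policy matched to $P$ satisfies one of the following almost surely, with $a$ independent of $n$.*

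*(i) There are $\tilde B_1\in[0,\bar B]$ and $\tilde E_t\le E_t$ with $\sum_t(E_t-\tilde E_t)\le a$, such that the recursion $\tilde B_{t+1}=\tilde B_t+\tilde E_t-\phi(X_t)$ satisfies $\tilde B_{t+1}\ge0$ and $\tilde B_t+\tilde E_t\le\bar B$ for all $t$.*

*(ii) $|\Delta_t|\le a$ for all $t$, and $\bar B\ge2a+\max_{P(x)>0}\phi(x)$.*

*Then $C_Y(\Gamma)\ge I(P)$.*

The proof is in Appendix A. A policy carries no message. The message is later encoded in $U$.

Two finitely supported real random variables $R$ and $Z$ are *oppositely ordered* if $(\rho-\rho')(z-z')\le0$ for any two points $(\rho,z)$, $(\rho',z')$ of their joint support. Any two marginals have such a coupling: pair the $s$-quantile of one with the $(1-s)$-quantile of the other. A transmitter that knows the law and the value of $R$ can therefore draw $Z$ with a prescribed marginal, oppositely ordered to $R$. The following fact is standard.

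**Lemma 2.** *If $R$ and $Z$ are oppositely ordered and each lies in an interval of length $w$, then so does $R+Z$.*

*Proof.* The differences $\rho-\rho'$ and $z-z'$ lie in $[-w,w]$ and their product is nonpositive. Hence their sum lies in $[-w,w]$. ∎

## IV. Continuous Precision Charger

When every charge level is available, the receiver can feed back its output through arbitrarily small perturbations of the charge. This gives a battery bound that does not depend on the noise.

**Theorem 2.** *If $\mathcal E=[0,\bar B]$, then for every channel*

$$C_Y(\Gamma)\ \ge\ \max\{I(P):\ \mathbb E\phi(X)\le\Gamma,\ \ \phi(X)\le\bar B/2\ \text{a.s.}\}.$$

*In particular, $C_Y(\Gamma)=C_{\rm ub}(\Gamma)$ whenever $\bar B\ge2\phi^\star$.*

The theorem also applies to the Gaussian channel with $\phi(x)=x^2$, through finitely supported inputs and increasingly fine output quantizers. There it places $C_Y$ between Smith's capacities [14] for average power $\Gamma$ and amplitudes $\sqrt{\bar B/2}$ and $\sqrt{\bar B}$.

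*Proof of Theorem 2.* Let $w=\bar B/2$, and let $P$ be admissible in the maximum. Starting from $\tilde B_1=0$, we construct a policy with two properties: $\tilde B_t\in[0,w]$, and the transmitter knows $Y^{t-1}$ once it has seen $E_t$.

Condition on $y^{t-1}$. The transmitter draws $Z_t$ with the law of $\phi(X)$, oppositely ordered to $-\tilde B_t$. It then draws $X_t$ from $P$ conditioned on $\phi(X_t)=Z_t$. Thus the policy is matched to $P$.

By Lemma 2, $Z_t-\tilde B_t$ lies in an interval of length $w$. It also lies in $[-w,w]$. Let $\tilde e_t(y^{t-1})$ be the larger of $0$ and its greatest possible value. Then $\tilde e_t\in[0,w]$, and

$$\tilde B_{t+1}=\tilde e_t-(Z_t-\tilde B_t)\in[0,w],\qquad \tilde B_t+\tilde e_t=\tilde B_{t+1}+Z_t\le\bar B .$$

Choose the actual charge $e_t(y^{t-1})$ in $[\tilde e_t,\tilde e_t+w/n]\subseteq\mathcal E$ so that, for fixed $y^{t-2}$, different values of $y_{t-1}$ give different charges. This is possible because $\mathcal Y$ is finite. The transmitter then learns $y_{t-1}$ from $e_t$, which completes the induction. Lemma 1(i) applies with $a=w$. ∎

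## V. Two-Level Charger

We now prove Theorem 1(a). Restrict the inputs to the support of $P$ and the outputs to the support of $Q$. Rescale energy so that $\hat e=1$, and hence $0\le\phi\le1$.

The claim for $C_X$, and so for $C_M$, is simple. Take an ordinary code whose codewords have average cost at most $\Gamma$. The charger computes $B_t$ and sends $1$ exactly when $B_t<\phi^\star$. Then $L_t\ge\phi^\star$, and there is no overflow if $\bar B\ge\phi^\star+1$. Hence $\sum_tE_t=\sum_t\phi(X_t)+B_{n+1}-\bar B\le n\Gamma$.

For $C_Y$ we construct a matched policy with bounded drain and apply Lemma 1(ii). If $\phi$ is a constant $\mu$, it suffices to use i.i.d. inputs and $E_t=\lfloor t\mu\rfloor-\lfloor(t-1)\mu\rfloor$. So assume that $\phi$ is not constant.

Binary charges cannot convey every output. We therefore order the cost of a whole *block* against the drain. The posterior then depends only on the type of the block's outputs, which the positions of a few pulses can convey. Even a few surplus or missing pulses per block may accumulate, so each block is followed by a *pause* that corrects the balance. A pause creates new uncertainty, which a later block absorbs.

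### A. Pauses

Let $h=|\mathcal Y|$ and $d=h+3$. Let $\phi^+(y)$ and $\phi^-(y)$ be the largest and smallest costs of inputs with $W(y|x)>0$. During a pause the inputs are i.i.d. with law $P$. There are two kinds.

- **Off pause.** The charger sends $0$ until the sum of $\phi^+(Y_t)$ over the pause is at least $h+1$. It then sends $1$ in one final slot.
- **On pause.** The charger sends $1$ until the sum of $1-\phi^-(Y_t)$ over the pause is at least $h+1$. It then sends $0$ in one final slot.

The transmitter recognizes the final slot by the change in the charge.

Given the outputs of a pause, its inputs are independent, each with the single-letter posterior law. Let $N$ be the drain over the pause, and let $\alpha\le\beta$ be its extreme values given the outputs. Each stopping sum ends in $[h+1,h+2]$, so

$$\begin{aligned}\text{off pause:}&\quad h\le\beta\le h+2,&&\alpha\ge-1,\\ \text{on pause:}&\quad -h-2\le\alpha\le-h,&&\beta\le1.\end{aligned}\tag{3}$$

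In both cases $\beta-\alpha\le d$. The drain over any initial part of a pause, finished or not, has absolute value at most $h+2$.

A pause can be arbitrarily long. However, a slot before the last that adds nothing to the stopping sum has drain exactly zero. The number of other slots is bounded, because $\phi^\pm$ take finitely many values. The conditional law of $N$ therefore belongs to a finite set $\mathcal F$, which depends only on $W$, $\phi$ and $P$. Add the point mass at zero to $\mathcal F$, and let $\eta>0$ be the smallest mass of an atom of any law in $\mathcal F$.

### B. Absorbing a Pause

Let $Z\in[0,T]$ be the total cost of $T$ i.i.d. inputs. Fix $T\ge\max\{d,2h\}$ so large that

$$\Pr(Z\in J)<\eta\quad\text{for every closed interval $J$ of length $d$}, \tag{4}$$

$$\binom Th\ge|\mathcal F|\,(T+1)^{h-1}. \tag{5}$$

The central limit theorem gives (4) for large $T$, since $d$ and $\eta$ do not depend on $T$. The next lemma strengthens Lemma 2: a block can take in the extra uncertainty of a pause without widening the interval.

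**Lemma 3.** *Let $V\in[\ell,\ell+T]$ be finitely supported. Let $N$ be independent of $V$, with law in $\mathcal F$ and extreme values $\alpha\le\beta$. Let $Z$ be oppositely ordered to $R=V+N$. Then $R+Z\in[\ell',\ell'+T]$ for some $\ell'$ with*

$$\ell+\beta\le\ell'\le\ell+\alpha+T. \tag{6}$$

*Proof.* We prove three bounds for points $(\rho,z)$, $(\rho',z')$ in the support of $(R,Z)$.

First, $\rho+z\ge\ell+\beta$. Otherwise $\rho<\ell+\beta$, and $z<d$ because $\rho\ge\ell+\alpha$. On the event $N=\beta$ we have $R>\rho$, and hence $Z\le z$. So $\Pr(Z\in[0,d])\ge\eta$, contradicting (4).

Second, $\rho+z\le\ell+\alpha+2T$. Otherwise $\rho>\ell+\alpha+T$, and $z>T-d$ because $\rho\le\ell+\beta+T$. On the event $N=\alpha$ we have $R<\rho$, and hence $Z\ge z$. This again contradicts (4).

Third, $\rho+z\le\rho'+z'+T$. Suppose not. Since $z-z'\le T$, we have $\rho>\rho'$, and so $z\le z'$. Then

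$$T+(z'-z)<\rho-\rho'\le T+d .$$

It follows that $z'-z<d$, that $\rho'<\ell+\beta$, and that $\rho>\ell+\alpha+T$. Thus every value $v$ of $V$ satisfies $v+\beta>\rho'$ and $v+\alpha<\rho$. Since $\beta-\alpha\le T<\rho-\rho'$, at least one of $v+\alpha$ and $v+\beta$ lies in $(\rho',\rho)$. By independence, $\Pr(\rho'<R<\rho)\ge\eta$. On this event $z\le Z\le z'$, contradicting (4).

Now take $\ell'=\max\{\ell+\beta,\ \max(R+Z)-T\}$. The first and third bounds give $R+Z\in[\ell',\ell'+T]$. The second bound and $\beta-\alpha\le T$ give (6). ∎

### C. The Policy

Round $k$ consists of a block of $T$ slots followed by a pause. The policy is cut off after $n$ slots. Odd and even rounds keep separate accounts, so that feedback about one round can be sent during the next.

Let $Z_k$ be the input cost of block $k$, let $H_k$ be its total charge, and let $N_k$ be the drain over pause $k$. Put

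$$R_k=V_{k-2}+N_{k-2},\qquad V_k=R_k+Z_k-H_k .$$

Thus $V_k$ is the drain over rounds of the same parity as $k$, through the end of block $k$. Let $\pi_k$ be the law of $V_k$ given the outputs through block $k$. Let $\nu_k\in\mathcal F$ be the law of $N_k$ given the outputs of pause $k$.

We maintain three properties at the start of round $k$.

1. Given all outputs so far, $V_{k-2}$ and $N_{k-2}$ are independent, with laws $\pi_{k-2}$ and $\nu_{k-2}$.
2. The transmitter knows these two laws.
3. $V_{k-2}\in[\ell_{k-2},\ell_{k-2}+T]$, where $\ell_{k-2}$ is a function of the past outputs and $|\ell_{k-2}|\le2h+2$.

We initialize with $V_j=N_j=\ell_j=0$ for $j=-1,0$. Round $k$ proceeds as follows.

- **Transmitter.** It knows $R_k$ from its own inputs and the charges. It draws $Z_k$ with the law of $Z$, oppositely ordered to $R_k$ under the law $\pi_{k-2}*\nu_{k-2}$. It then draws the entire block from $P^T$ conditioned on total cost $Z_k$.
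- **Charger.** It computes $\ell'$ from Lemma 3. It takes $H_k$ to be an integer in $[h,T-h]$ nearest to $\ell'$, and sets $\ell_k=\ell'-H_k$. It sends a binary word of weight $H_k$ that encodes $\nu_{k-1}$ and the type of the outputs of block $k-1$. There are at most $(T+1)^{h-1}$ types, so (5) provides enough words of each permitted weight. For $k=1$ the word is arbitrary.
- **Pause.** It is an off pause if $\ell_k<0$, and an on pause otherwise.

*Property 1.* Fix the outputs through the end of a block or a round. They determine the charges, the round boundaries, and the couplings used by the transmitter. The joint probability of the inputs and these outputs is a product with one factor for each block and one for each pause.

The factor of a block involves only its own inputs and those of earlier rounds of the same parity. The factor of a pause involves only its own inputs. Hence odd and even rounds are conditionally independent, and observing round $k-1$ does not change the law of $(V_{k-2},N_{k-2})$. Before block $k$, the inputs of pause $k-2$ occur in no factor but their own. This proves the property.

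*Property 2.* After the outputs $y^T$ of block $k$, the posterior of $(R_k,Z_k)$ is its prior reweighted by $\Pr(y^T\mid Z_k=z)$. The law $P^T$ conditioned on the total cost is exchangeable, so this weight depends only on the type of $y^T$. The transmitter can therefore compute $\pi_k$ from $\pi_{k-2}$, $\nu_{k-2}$, $H_k$ and that type. It receives the type and $\nu_k$ during block $k+1$, in time for round $k+2$.

*Property 3.* Lemma 3 gives $V_k\in[\ell_k,\ell_k+T]$. Write $\ell=\ell_{k-2}$, and let $\alpha,\beta$ be the extreme values of $\nu_{k-2}$. By the choice of $H_k$ and (6),

$$|\ell_k|\le\max\{\tfrac12,\ h-\ell',\ \ell'-T+h\}\le\max\{\tfrac12,\ h-\ell-\beta,\ h+\ell+\alpha\}.$$

For $k\le2$ this is at most $h$. For $k>2$ we use (3).

- If $\ell<0$, pause $k-2$ was an off pause. The last two terms are at most $|\ell|$ and $2h+2$, respectively.
- If $\ell\ge0$, it was an on pause. They are at most $2h+2$ and $|\ell|$, respectively.

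So $|\ell_k|\le2h+2$, and the induction is complete.

Given the earlier outputs, each block has law $P^T$, and it is drawn before any of its own outputs occur. The inputs in pauses are drawn afresh from $P$. Hence the policy is matched to $P$.

At any time, the drain of each parity class is some $V_j$, plus at most one pause and part of a block. Its absolute value is at most $(T+2h+2)+(h+2)+T$. Therefore

$$|\Delta_t|\le a:=4T+6h+8 .$$

Lemma 1(ii) and (2) now prove Theorem 1(a), with $B_0=(2a+1)\hat e$ in the original units. ∎

## VI. Example: Binary-Input Channels

Let $\mathcal X=\{0,1\}$ and $\phi(x)=x$. Assume that all transition probabilities are positive and that the two rows of $W$ differ. Let $\Gamma=p$, where $p>0$ is smaller than the probability of a $1$ under the unconstrained optimal input. Then the channel is regular at $\Gamma$, and $P(1)=p$. Define

$$r_y=\frac{W(y|1)}{W(y|0)},\qquad r=\max_yr_y>1,\qquad \gamma=\frac{\log(1-p+pr)}{\log r}\in(0,1).$$

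Let $q$ be the number of distinct values of $r_y$.

**Theorem 3.** *For every such channel the following hold.*

*(a) With $\mathcal E=[0,\bar B]$, we have $C_Y=C_{\rm ub}$ if and only if $\bar B\ge2$.*

*(b) With $\mathcal E=[0,\hat e]$, we have $C_Y=C_{\rm ub}$ for some finite battery if and only if $\hat e\ge\gamma$. In that case $\bar B\ge5$ suffices.*

*(c) With $\mathcal E$ finite, $C_Y=C_{\rm ub}$ requires $q\le m|\mathcal E|^m$, where $m=\lfloor2\bar B\rfloor+1$.*

*The necessity statements in (a) and (b) hold for every $\mathcal E$, with $\hat e=\max\mathcal E$.*

The proof is in Appendix C. Part (a) shows that the factor two in Theorem 2 is optimal, however slight the noise. In particular, Theorem 2 of [1] does not hold for $C_Y$ at every battery size. Part (c) shows that $B_0$ in Theorem 1 must depend on the channel. Even for the precision charger $\{0,1\}$, the battery must be at least $(\frac12-o(1))\log_2q$ as $q\to\infty$.

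It was suggested in [1] that $C_Y$ may not be ordered with $C_X$ and $C_M$. We can now exhibit both strict inequalities. For $1\le\bar B<2$ and $\mathcal E=[0,\bar B]$, part (a) and [1, Thm. 2] give

$$C_Y<C_X=C_M=C_{\rm ub}.$$

For $\bar B\ge5$ and $\mathcal E=[0,\hat e]$ with $\gamma\le\hat e<1$, part (b) and Theorem 1(b) give

$$C_X\le C_M<C_Y=C_{\rm ub}.$$

For instance, take a binary symmetric channel with crossover probability $0.1$, and let $\Gamma=1/4$. Then $r=9$ and $\gamma=1/2$. A receiver limited to half a unit per slot achieves $C_{\rm ub}\approx0.412$ bits with a battery of size $5$. A charger with the same limit that knows the message falls short with every finite battery.

## VII. Conclusion

A receiver can power its transmitter through a finite battery with no loss of capacity, even when the channel is noisy and the charger has only two levels. The charges tell the transmitter the receiver's posterior, and the transmitter uses this to keep its battery level predictable.

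Several questions remain. We have not determined $C_Y$ for batteries below the thresholds. The constant $B_0$ in Theorem 1 is large, and its true order of growth for a finite charger is unknown. We also do not know the analogue of $\gamma$ for larger input alphabets.

## Appendix A. Proof of Lemma 1

Condition (ii) implies (i), with $\tilde B_1=a$ and $\tilde E_t=E_t$. Indeed, $\tilde B_{t+1}=a-\Delta_t\in[0,2a]$, and $\tilde B_t+E_t=\tilde B_{t+1}+\phi(X_t)\le\bar B$.

Assume (i). By induction, $B_t\ge\tilde B_t$ and $L_t\ge\tilde B_t+\tilde E_t\ge\phi(X_t)$, so (1) holds. Summing the recursion gives $\mathbb E\sum_tE_t\le n\Gamma+a+\bar B$.

Only finitely many charging words occur, so we may take $U$ to be finite-valued. Since $X_t$ is a function of $(U,Y^{t-1})$ and the policy is matched,

$$I(U;Y^n)=\sum_{t=1}^n\big[H(Y_t|Y^{t-1})-H(Y_t|X_t)\big]=nI(P).$$

Let $s_0=\lceil\bar B/\hat e\rceil$. Choose $s\ge s_0$, independent of $n$, with $s\Gamma>a+\bar B+s_0\hat e$. A *frame* consists of the policy followed by $s$ slots in which the zero-cost symbol is sent. The charger sends $\hat e$ in $s_0$ of these slots and $0$ in the rest. Every frame then starts with a full battery, and its expected charge is less than $(n+s)\Gamma$.

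Successive frames form a memoryless channel from $U$ to $Y^n$. Use an i.i.d. random code over $k$ frames, at any rate below $nI(P)$ per frame. Averaged over the code, the error probability tends to zero as $k\to\infty$. Under the same average, the charges of the frames are i.i.d. and bounded. So the probability that their total exceeds $k(n+s)\Gamma$ also tends to zero.

Modify the charger to switch off permanently rather than exceed this budget. Modify the transmitter to send the zero-cost symbol whenever its prescribed symbol is undefined or unaffordable. The resulting codes are admissible, and the modifications matter with vanishing probability. Thus $C_Y\ge nI(P)/(n+s)$. Let $n\to\infty$. ∎

## Appendix B. Proof of Theorem 1(b)

Divide time into consecutive *windows* of $m$ slots, ignoring any remainder.

**Lemma 4.** *Suppose the channel is regular at $\Gamma$ and one of the four capacities equals $C_{\rm ub}(\Gamma)$. Fix $m$. Along a sequence of codes with $n\to\infty$, the following two quantities tend to zero on average over the windows and the outputs preceding them:*

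- *the divergence from $Q^m$ of the conditional law of the window's outputs;*
- *the conditional expected overflow in the window.*

*Proof.* The Kuhn–Tucker conditions for (2) (see [15, Thm. 4.5.1], applied to the Lagrangian) give a $\lambda\ge0$ with

$$D(W(\cdot|x)\|Q)\le C_{\rm ub}(\Gamma)+\lambda(\phi(x)-\Gamma)\quad\text{for all }x.$$

The unconstrained capacity is at most $\max_xD(W(\cdot|x)\|Q)$, so regularity forces $\lambda>0$.

In all four cases $X_t$ is a function of $(M,Y^{t-1})$. Also $\sum_t\phi(X_t)\le\bar B+n\Gamma-\sum_t\Omega_t$. Hence

$$\begin{aligned}I(M;Y^n)&=\sum_t\mathbb E\,D(W(\cdot|X_t)\|Q)-D(P_{Y^n}\|Q^n)\\&\le nC_{\rm ub}(\Gamma)+\lambda\bar B-\lambda\,\mathbb E\sum_t\Omega_t-D(P_{Y^n}\|Q^n).\end{aligned}$$

For reliable codes with rates approaching $C_{\rm ub}$, Fano's inequality makes the last two terms $o(n)$. The chain rule for divergence completes the proof. ∎

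For each code we can therefore fix a window and its preceding outputs so that both quantities tend to zero. Call this the *selected window*, and number its slots $1,\dots,m$.

Conditioning on the preceding outputs only reweights the messages. So the joint law in the selected window is

$$\sigma(x^m)\,W^m(y^m|x^m)\ \text{ for $C_\emptyset$ and $C_M$},\qquad \sigma\big(x^m\,\big|\,e^m(y^{m-1})\big)\,W^m(y^m|x^m)\ \text{ for $C_Y$}. \tag{7}$$

Here $\sigma(x^m|e^m)$ is the total weight of the messages that respond to $e^m$ with $x^m$. By (1), in any window

$$\sum_t\phi(X_t)\le\bar B+\sum_tE_t,\qquad \sum_t\Omega_t\ge\sum_tE_t-\sum_t\phi(X_t)-\bar B. \tag{8}$$

Suppose that $C_M$ or $C_\emptyset$ equals $C_{\rm ub}$. Then $\sigma W^m\to Q^m=P^mW^m$. The rows of $W^m$ are linearly independent, so $\sigma\to P^m$. In particular, a constant word of cost $m\phi^\star$ eventually has positive probability. By (8), $m\phi^\star\le\bar B+m\hat e$. Since $m$ is arbitrary, $\hat e\ge\phi^\star$. This proves the first claim.

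For $C_\emptyset$, suppose that $P$ also uses a cost $\phi_0<\phi^\star$. The window's charges are fixed, and by (8) they total at least $m\phi^\star-\bar B$. A constant word of cost $m\phi_0$ has probability bounded away from zero, and it causes overflow at least $m(\phi^\star-\phi_0)-2\bar B$. For large $m$ this contradicts the vanishing overflow. ∎

## Appendix C. Proof of Theorem 3

### A. The Battery Threshold

Sufficiency in (a) is Theorem 2. For necessity, suppose that $\bar B<2$ and $C_Y=C_{\rm ub}$. We first reduce to an integer-valued battery and then show that the divergence must grow linearly with the window length.

*Reduction.* Put $\epsilon=(2-\bar B)/3$. Let $J$ be the battery level at the start of a window, rounded up to a multiple of $\epsilon$. It is a function of the message and the preceding outputs, and takes at most $\kappa=\lceil2/\epsilon\rceil+1$ values. Conditioning also on $J$ increases the average divergence in Lemma 4 by a conditional mutual information, which is at most $\log\kappa$.

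For each long code, choose a window, preceding outputs and a value of $J$ that minimize the divergence plus a slowly growing multiple of the expected overflow. Then the divergence is eventually at most $\log\kappa+1$, and the expected overflow tends to zero. In this window define

$$A_t=\Big\lfloor J+\sum_{s\le t}E_s\Big\rfloor,\qquad G_t=A_t-\sum_{s<t}X_s .$$

The integer $A_t$ is a function of $y^{t-1}$ and is nondecreasing in $t$. The energy constraint gives $X_t\le G_t$. If the window's overflow is at most $\epsilon$, then $G_t\le\bar B+2\epsilon<2$.

There are finitely many possible families of functions $(A_t)_{t\le m}$. Pass to a subsequence along which this family is constant and the law of $(X^m,Y^m)$ converges. In the limit the channel is still $W$, and

$$D(P_{Y^m}\|Q^m)\le\log\kappa+1,\qquad X_t\le G_t\le1\ \text{ a.s. for all }t\le m. \tag{9}$$

*One step.* Regard the output strings $y^{t-1}$ as nodes of a tree. At such a node put

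$$a=\Pr(G_t=1\mid y^{t-1}),\qquad b=\Pr(X_t=1\mid y^{t-1})\le a .$$

Let $a_y$ be the value of $a$ at the child with $y_t=y$. We have $G_{t+1}=G_t-X_t+A_{t+1}-A_t$.

If $a=b$, then $G_t=X_t$ almost surely, so $a_y\in\{0,1\}$. If $a>b$, the event $G_t-X_t=1$ has positive probability at every child, because $W>0$. This forces $A_{t+1}=A_t$, and therefore

$$a_y=\frac{a-b}{1-b+br_y}. \tag{10}$$

*Linear growth.* The ratios $r_y$ are positive and not all equal. So we can choose $0<\delta<\min\{p,1-p\}$ and $\theta<1$ such that, whenever $|b-p|\le\delta$,

$$\max_y\frac{1-b}{1-b+br_y}\le\theta,\qquad \frac{\max_y(1-b+br_y)}{\min_y(1-b+br_y)}>\frac{p+\delta}{p-\delta}.$$

Call a node *good* if $|b-p|\le\delta$. Every good node has a child with $|a_y-p|>\delta$. This is clear if $a=b$, and follows from (10) and the second inequality otherwise.

If a good node itself has $|a-p|>\delta$, then $a>b$. Since $a-b\le a(1-b)$, (10) and the first inequality give $a_y\le\theta a$ for all its children.

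Choose $j$ with $\theta^{j-2}<p-\delta$. Start at any node and repeatedly move to a child with $|a_y-p|>\delta$. If the first $j$ nodes were all good, the last would have $a\le\theta^{j-2}<p-\delta\le b$, which is impossible.

Thus every $j$ consecutive levels contain a node that is not good with probability at least $w^j$, where $w=\min_{x,y}W(y|x)$. At such a node the law of the next output has divergence at least some $c>0$ from $Q$. By the chain rule,

$$D(P_{Y^m}\|Q^m)\ge\lfloor m/j\rfloor\,w^jc .$$

The constants $\kappa,j,w,c$ do not depend on $m$, so this contradicts (9) for large $m$. ∎

### B. The Peak Charge Threshold

*Necessity.* Let $y$ attain $r_y=r$. By (7) and (8), the probability that all outputs of the selected window equal $y$ is at most $W(y|0)^m\,r^{\bar B+m\hat e}$. This probability tends to $Q(y)^m=W(y|0)^m\,r^{m\gamma}$. Hence $\gamma\le\hat e+\bar B/m$ for every $m$.

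*Sufficiency.* Let $S_t=\sum_{s\le t}X_s$. Given $y^{t-1}$, draw $X_t\sim P$ oppositely ordered to $S_{t-1}$. By Lemma 2 and induction, the posterior of $S_t$ is supported on two consecutive integers. Put

$$g_t=-\log_r\mathbb E[r^{-S_t}\mid y^t],\qquad g_0=g_{-1}=0 .$$

Then $|S_t-g_t|\le1$. We claim that $0\le g_t-g_{t-1}\le\gamma$.

Let $F=r^{-g_{t-1}}$ and $F_x=\mathbb E[r^{-S_t}\mid y^{t-1},X_t=x]$, so that $F=(1-p)F_0+prF_1$. Because $S_{t-1}$ ranges over two consecutive integers, $F_1\le F_0$. Because of the opposite ordering, $F_0\le rF_1$, and hence $F_0\le F$. After output $y$,

$$r^{-g_t}=\frac{(1-p)F_0+pr_yF_1}{1-p+pr_y}.$$

This is at most $F_0\le F$. It is also nonincreasing in $r_y$, so it is at least $F/(1-p+pr)=r^{-\gamma}F$. The claim follows.

(Along a constant output sequence, the posterior evolves by a piecewise linear circle map with two slopes. For the output attaining $r$, the number $\gamma$ is its rotation number. Maps of this kind appear in [16].)

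Choose $e_t(y^{t-1})\in[0,\gamma]$ within $(1-\gamma)/n$ of $g_{t-1}-g_{t-2}$, with different values for different $y_{t-1}$. As in Section IV, this tells the transmitter the outputs. The policy is matched to $P$, and

$$|\Delta_t|\le|S_t-g_t|+(g_t-g_{t-1})+(1-\gamma)\le2 .$$

Lemma 1(ii) applies for $\bar B\ge5$. ∎

### C. Finite Chargers

Let $m=\lfloor2\bar B\rfloor+1$, and suppose that $C_Y=C_{\rm ub}$ and $q>m|\mathcal E|^m$. Pass to a subsequence along which the charging functions of the selected window are constant and $\sigma$ in (7) converges. In the limit the outputs have law $Q^m$. Dividing by $\prod_tW(y_t|0)$ gives, for every $y^m$,

$$\sum_{x^m}\Big[\sigma\big(x^m\,\big|\,e^m(y^{m-1})\big)-P^m(x^m)\Big]\prod_{t=1}^mr_{y_t}^{x_t}=0. \tag{11}$$

Choose $q$ outputs with distinct ratios. At least a fraction $|\mathcal E|^{-m}$ of the $q^m$ strings over these outputs produce one common charging word $e^m$. For this fixed word, the left side of (11) is a multilinear polynomial in $(r_{y_1},\dots,r_{y_m})$.

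By the Schwartz–Zippel lemma [17], a nonzero polynomial of degree at most $m$ vanishes on at most a fraction $m/q$ of a grid with $q$ points per coordinate. Since $|\mathcal E|^{-m}>m/q$, the polynomial is zero. Hence $\sigma(\cdot|e^m)=P^m$.

Because $W>0$, the all-one and all-zero input words now both occur together with $e^m$, with probabilities bounded away from zero along the subsequence. By (8), the first forces $\sum_te_t\ge m-\bar B$. The second then causes overflow at least $m-2\bar B>0$. This contradicts the vanishing overflow in the selected window. ∎
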